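\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\kk{{\mathbf k}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\O{{\mathcal O}}
\def\Y{{\mathcal Y}}
\def\m{{\mathfrak m}}
\def\db#1{{\mathbf D}^b(\operatorname{coh}(#1))}
\def\gdt{\operatorname{DGrB}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\SL{\operatorname{SL}}
\def\lto{\longrightarrow}

\title[Decompositions of Categories of Graded D-branes]{Semiorthogonal Decompositions of Categories of Graded D-branes and Symmetries of the Superpotential}
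\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a form $W$ of degree $d$ in $N\ge d$ variables, Orlov's theorem realizes the category of graded D-branes of type B as a component of the derived category of the hypersurface $W=0$. We study whether this component can be decomposed further. We prove that it cannot if $W$ is invariant under a suitable action of $\SL_2$. It follows that the component associated with the universal Fano hypersurface of degree $d\ge3$ has no decomposition linear over the base. The same argument shows that the derived category of the orbifold $[\AA^N/\mu_d]$ is indecomposable if and only if $N\ge d$. The question for an individual smooth hypersurface is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a nonzero form of degree $d$ in $N$ variables and let $Y\subset\PP^{N-1}$ be its zero scheme. Orlov \cite[Th.~3.11]{Or} compared the derived category of $Y$ with the category $\gdt(W)$ of graded D-branes of type B, that is, of graded matrix factorizations of $W$. When $N<d$, exceptional objects split off from $\gdt(W)$. When $N\ge d$, they split off from the other side:
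\begin{equation}\label{orlov}
\db{Y}=\langle \O_Y(d-N+1),\dots,\O_Y,\gdt(W)\rangle .
\end{equation}
The last term is now usually called the Kuznetsov component of $Y$. In the analogy between semiorthogonal decompositions and the minimal model program, it is the candidate for a minimal model of $\db{Y}$. One would therefore like to know that it has no further semiorthogonal decomposition.

The Serre functor on objects supported at the origin is $(-N)[N]$. If $d$ divides $N$, this functor is a shift, and indecomposability follows from an argument of Bridgeland \cite{Br}; see also \cite{K3}. If $d$ does not divide $N$, the answer can be negative, as it is for smooth cubic surfaces. The standard criteria, due to Okawa \cite{Ok} and to Kawatani and Okawa \cite{KO}, use sections of the canonical bundle. Here the role of such sections is played by polynomials of degree $-N$ modulo $d$. All of them annihilate the residue field, so these criteria do not apply. The same difficulty occurs for the orbifold $[\AA^N/\mu_d]$, where $\mu_d$ acts by scalars.

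In this paper we give a criterion of a different kind, in which a symmetry replaces the missing sections. The ground field is algebraically closed of characteristic zero. Suppose that $d\ge3$, that $\SL_2$ acts linearly on the variables and preserves $W$, and that no irreducible summand of this representation has highest weight $2$ modulo $4$. Theorem~\ref{main} states that $\gdt(W)$ is indecomposable as soon as the number of positive weights is congruent to $N$ modulo $d$. The trivial action gives back the Calabi--Yau case. No assumption is made on the Grothendieck groups of the components, so phantom components are excluded as well.

There are three applications. First, let $r$ be the remainder of $N$ modulo $d$. The decomposition (\ref{orlov}) cannot be refined if $Y$ is a cone with a vertex of dimension at least $2r-1$, or, more generally, if $2r$ of the variables enter $W$ only through the $2\times2$ minors of a $2\times r$ matrix (Corollary~\ref{cones}). Second, the derived category of $[\AA^N/\mu_d]$ is indecomposable exactly when $N\ge d$ (Theorem~\ref{orb}). For $N\ge2$ this is the condition for the Veronese cone $\AA^N/\mu_d$ to have canonical singularities. Third, for $N>d\ge3$ the decomposition (\ref{orlov}) is maximal in the universal family: the Kuznetsov component of the universal hypersurface has no nontrivial decomposition linear over the space of all hypersurfaces (Theorem~\ref{univ}).

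These results fall short of a full answer. A smooth hypersurface of degree at least three has finitely many linear symmetries. When $d\nmid N$, we therefore do not exclude a decomposition of its Kuznetsov component. We show only that no such decomposition extends over the whole parameter space.

The proof compares the two components of the residue field in a given decomposition. They inherit the action of $\SL_2$; this step adapts the rigidity argument of \cite{KO}. After restriction to the fixed locus of a maximal torus they split according to weights. Passing to extreme weights, as in the theory of windows \cite{HL}, relates the morphisms from one component to the other with the morphisms from the lowest piece of the first to the highest piece of the second. The Weyl group identifies lowest and highest pieces. Our congruence says that the twist arising in this comparison is the Serre twist of the fixed locus. Hence the highest pieces are orthogonal in the opposite direction, and this forces one of the components to vanish.

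\section{Categories of Graded Factorizations}

\subsection{Semiorthogonal Decompositions.}

By a {\sf decomposition} $\D=\langle\A,\B\rangle$ of a triangulated category we mean a pair of strictly full triangulated subcategories such that $\Hom(\B,\A)=0$ and every object $X$ fits into an exact triangle
$$
B\lto X\lto A\lto B[1],\qquad B\in\B,\quad A\in\A .
$$
These are the weak semiorthogonal decompositions of \cite{Or} with two terms. Each of $\A$ and $\B$ is an orthogonal of the other, so both are closed under direct summands. We call $\D$ {\sf indecomposable} if $\A=0$ or $\B=0$ in every decomposition. We will use the following fact \cite[Prop.~1.1.9]{BBD}.

\begin{lemma}\label{bbd}
Let $B\to X\to A\to B[1]$ and $B'\to X'\to A'\to B'[1]$ be exact triangles such that $\Hom(B,A'[n])=0$ for all $n$. Then every morphism $X\to X'$ extends uniquely to a morphism of triangles.
\end{lemma}

\subsection{D-branes and Equivariant Complexes.}

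Let $\kk$ be an algebraically closed field of characteristic zero. Let $R=\kk[x_1,\dots,x_N]$ with $N\ge1$, and let $\m=(x_1,\dots,x_N)$. We treat two situations at the same time:
\begin{itemize}
\item[(LG)] $\varepsilon=2$, $d\ge3$, and $W$ is a form of degree $d$, possibly zero;
\item[(Orb)] $\varepsilon=0$, $d\ge2$, and $W=0$.
\end{itemize}
Grade $R$ by the group
$$
\Gamma=(\ZZ h\oplus\ZZ\tau)/\ZZ(d\tau-\varepsilon h),\qquad \deg x_i=\tau .
$$
A {\sf factorization} of $W$ is a finitely generated projective $\Gamma$-graded $R$-module $P$ with an endomorphism $D$ of degree $h$ such that $D^2=W$. Factorizations and homotopy classes of morphisms of degree zero form a triangulated category $\D(W)$. We write $P(j)$ for the shift of the grading by $j\tau$. The translation $P[1]$ shifts the grading by $h$ and changes the sign of $D$. Thus $P(d)=P[\varepsilon]$.

In case (LG), separating the degrees by the parity of the coefficient of $h$ identifies $\D(W)$ with $\gdt(W)$. In case (Orb), a factorization is a bounded complex of projective $\ZZ/d$-graded modules, and $\D(W)=\db{[\AA^N/\mu_d]}$.

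Idempotents split in $\D(W)$. In case (Orb) this is standard. In case (LG) the algebra of endomorphisms of degree zero commuting with $D$ is finite-dimensional, so idempotents modulo homotopy lift to it.

For two factorizations $P$ and $Q$, the module $\Hom_R(P,Q)$ has the usual differential of degree $h$, whose square is zero. Its cohomology $H(P,Q)$ is a finitely generated $\Gamma$-graded $R$-module. The image of a degree in $\Gamma/\ZZ h=\ZZ/d$ will be called its {\sf residue}. We have
$$
H(P,Q)=\bigoplus_{j\in\ZZ/d}H_j(P,Q),\qquad H_j(P,Q)=\bigoplus_{n\in\ZZ}\Hom(P,Q(j)[n]).
$$
In particular, a decomposition $\D(W)=\langle\A,\B\rangle$ satisfies $H_0(B,A)=0$ for all $B\in\B$ and $A\in\A$. It imposes no immediate condition on the other residues.

The {\sf support} of $P$ is the support of the module $H(P,P)$. If $P$ or $Q$ is supported at the origin, then a power of $\m$ kills $H(P,Q)$, and this space is finite-dimensional.

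\begin{lemma}\label{nak}
Let $S$ be a regular Noetherian ring and let $\mathfrak p\subset S$ be a maximal ideal. Let $C$ be a flat $S$-module with an $S$-linear differential whose cohomology is finitely generated. Then $H(C)_{\mathfrak p}=0$ if and only if $H(C/\mathfrak pC)=0$.
\end{lemma}

\begin{proof}
Localize at $\mathfrak p$ and divide successively by the elements $u$ of a regular system of parameters. At each step we have an exact sequence
\begin{equation}\label{les}
0\lto H(C)/uH(C)\lto H(C/uC)\stackrel{\partial}{\lto}\ker\bigl(u:H(C)\to H(C)\bigr)\lto0 .
\end{equation}
It shows that $H(C/uC)$ is finitely generated. By Nakayama's lemma, this module vanishes if and only if $H(C)$ does.
\end{proof}

\begin{lemma}\label{dual}
If $P$ or $Q$ is supported at the origin, then
$$
H_j(P,Q)\cong H_{-j-N}(Q,P)^* .
$$
\end{lemma}

\begin{proof}
This is local duality. Put $C=\Hom_R(P,Q)$, so that $C^\vee=\Hom_R(C,R)$ is $\Hom_R(Q,P)$. Consider the complex
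$$
L=\Bigl\{R\lto\bigoplus_i R_{x_i}\lto\cdots\lto R_{x_1\cdots x_N}\Bigr\}.
$$
Its only cohomology is the injective module $E=H^N_\m(R)$, whose socle has degree $-N\tau$. The map $C\otimes L\to C$ is a quasi-isomorphism, because $C$ becomes acyclic when any $x_i$ is inverted. The cone of $L\to E[-N]$ is bounded and exact, so it has a finite filtration whose quotients are cones of identity maps. Since $C$ is flat, $C\otimes L\to C\otimes E[-N]$ is also a quasi-isomorphism. Therefore
$$
H(C)[N]\cong H(\Hom_R(C^\vee,E))\cong\Hom_R(H(C^\vee),E).
$$
On modules of finite length supported at the origin, $\Hom_R(-,E)$ is the $\kk$-linear dual, with the degree $\gamma$ replaced by $-\gamma-N\tau$.
\end{proof}

\subsection{The Koszul Factorization.}

Let $K=R\otimes\Lambda(dx_1,\dots,dx_N)$ be the module of polynomial differential forms, with $\deg dx_i=\tau-h$. Let $\iota$ be the contraction with the Euler vector field, and put
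$$
D=\iota+\tfrac1d\,dW\wedge .
$$
Euler's formula gives $D^2=W$. This factorization is the stabilization of the residue field; compare \cite{Dy}. Every linear transformation preserving $W$ acts on it. Multiplication by $x_i$ on $K$ is null-homotopic, with homotopy $dx_i\wedge$.

\begin{lemma}\label{kos}
\begin{enumerate}
\item[(i)] If $H(P,K)=0$ or $H(K,P)=0$, then the origin is not in the support of $P$. In case {\rm(LG)} this implies $P\cong0$.
\item[(ii)] $\End(K)=\kk$ and $H_{-1}(K,K)\ne0$. If $N<d$, then $K$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the projection $K\to R/\m=\kk$ induces an isomorphism
\begin{equation}\label{fib}
H(P,K)\cong H(\Hom_R(P,\kk)).
\end{equation}
In case (Orb) this holds because $K$ is a resolution of $\kk$. In case (LG), let $K_{\ge n}\subset K$ be spanned by the monomials containing at least $n$ factors $x_i$ or $dx_i$. These submodules are stable under $D$. For $n>0$ the quotient $K_{\ge n}/K_{\ge n+1}$ is killed by $\m$ and is an exact strand of the Koszul complex. Hence $\Hom_R(P,K_{\ge n}/K_{\ge n+1})$ is acyclic. In each degree $\gamma\in\Gamma$ the induced filtration of $\Hom_R(P,K)$ is finite. This proves (\ref{fib}).

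By Lemma~\ref{dual}, the two hypotheses in (i) are equivalent. By (\ref{fib}), they imply that $P/\m P$ is acyclic and hence contractible. Then $\Hom_R(P,P)\otimes\kk$ is acyclic, and Lemma~\ref{nak} gives $H(P,P)_\m=0$. In case (LG) the support is a cone, so it is empty.

For (ii), observe that $DK\subset\m K$. By (\ref{fib}), the space $H(K,K)$ is dual to $\Lambda(dx_1,\dots,dx_N)$. The dual of $\Lambda^j$ has degree $j(h-\tau)$ and residue $-j$. Since $d\ne\varepsilon$, this degree vanishes only for $j=0$. All three assertions follow.
\end{proof}

\section{Decompositions in the Presence of a Symmetry}

\subsection{Weakly Equivariant Objects.}

Suppose that $G=\SL_2(\kk)$ acts on $R$ through a rational representation on the space of linear forms, and that it preserves $W$. Extension of scalars along $g:R\to R$ is an exact autoequivalence $P\mapsto gP$ of $\D(W)$. A morphism $gP\to Q$ is the same as a homotopy class of maps $\varphi:P\to Q$ of degree zero that commute with $D$ and satisfy $\varphi(up)=g(u)\varphi(p)$ for $u\in R$. We call such maps $g$-semilinear.

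\begin{definition}
A {\sf weakly equivariant object} is a factorization $P$ supported at the origin, together with $g$-semilinear maps $\varphi_g:P\to P$ for all $g\in G$, such that $\varphi_1=\mathrm{id}$ and $\varphi_{gg'}=\varphi_g\varphi_{g'}$ up to homotopy.
\end{definition}

No algebraic dependence on $g$ is required. The factorizations $K(i)$ are weakly equivariant through the action of $G$ on differential forms.

Fix a decomposition $\D(W)=\langle\A,\B\rangle$ and consider the triangles
\begin{equation}\label{tri}
B_i\lto K(i)\lto A_i\lto B_i[1],\qquad B_i\in\B,\quad A_i\in\A .
\end{equation}
Up to translation they depend only on $i$ modulo $d$.

\begin{proposition}\label{rigid}
The objects $A_i$ and $B_i$ have weakly equivariant structures that commute, up to homotopy, with the three arrows in {\rm(\ref{tri})}.
\end{proposition}

\begin{proof}
Multiplication by a form of degree $d$ is a morphism from the triangle (\ref{tri}) to its translate by $\varepsilon$. It vanishes on $K(i)$, so by Lemma~\ref{bbd} it vanishes on $A_i$ and $B_i$. Thus $\m^d$ acts null-homotopically on these objects, and they are supported at the origin.

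Put $A=\bigoplus_{i=0}^{d-1}A_i$ and $B=\bigoplus_{i=0}^{d-1}B_i$. Let $S$ be the coordinate ring of $G$. Extending scalars along the coaction $R\to R\otimes S$, we obtain a family $\mathbf A$ of factorizations whose fiber at $g$ is $gA$. The cohomology of $\Hom_{R\otimes S}(B\otimes S,\mathbf A)$ is finitely generated over $R\otimes S$ and is killed by $\m^d$. Hence it is finitely generated over $S$.

The part of residue zero of this complex is flat over $S$, and its fiber at $g$ computes $H_0(B,gA)$. This fiber is acyclic for $g=1$. By Lemma~\ref{nak}, it is acyclic for all $g$ in an open neighborhood $U$ of $1$. We may assume that $U=U^{-1}$. Then
$$
H_0(B,gA)=0\quad\text{and}\quad H_0(gB,A)=0\qquad\text{for }g\in U .
$$
By Lemma~\ref{bbd}, for $g\in U$ the isomorphism $gK(i)\to K(i)$ and its inverse extend to mutually inverse morphisms of triangles.

The elements $g$ for which $gK(i)\to K(i)$ extends to an isomorphism of triangles for all $i$ form a subgroup. It contains the dense open set $U$, so it is all of $G$. In particular, $gB_i\cong B_i$ for every $g$, and Lemma~\ref{bbd} shows that each extension is unique. Uniqueness gives the group law.
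\end{proof}

\subsection{Extreme Weights on the Fixed Locus.}

Put
$$
t=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{so that}\quad wtw^{-1}=t^{-1}.
$$
Choose coordinates $y_1,\dots,y_{N_0},z_1,\dots,z_{2\alpha}$ that are weight vectors, where the $y_i$ have weight zero, $z_1,\dots,z_\alpha$ have positive weights, and the remaining $z_j$ have negative weights. Thus $N=N_0+2\alpha$. In this subsection we assume that $N_0\ge1$ and that
\begin{equation}\label{weyl}
\begin{array}{c}
\text{no irreducible summand of the space of linear forms}\\
\text{has highest weight $2$ modulo $4$.}
\end{array}
\end{equation}
On the zero weight space of the irreducible representation of highest weight $2m$, the element $w$ acts by $(-1)^m$. Hence both $t$ and $w$ act trivially on the ring
$$
R_0=R/(z_1,\dots,z_{2\alpha})=\kk[y_1,\dots,y_{N_0}].
$$
Let $W_0$ be the image of $W$ in $R_0$, and let $K_0$ be its Koszul factorization. Restriction $P\mapsto\bar P=P\otimes_RR_0$ is an exact functor $\D(W)\to\D(W_0)$.

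Since $\QQ$ is divisible, there is a homomorphism $v:\kk^*\to\QQ$ with $v(2)=1$. Given an automorphism of a finite-dimensional vector space, we define the part of {\sf weight} $\nu$ to be the sum of the generalized eigenspaces for the eigenvalues $\lambda$ with $v(\lambda)=\nu$. For the action of $t$ on linear forms this agrees with the usual notion of weight.

Let $P$ be weakly equivariant. The maps $\varphi_t$ and $\varphi_w$ induce $R_0$-linear automorphisms $\bar\varphi_t$ and $\bar\varphi_w$ of $\bar P$ in $\D(W_0)$. The algebra $\End(\bar P)$ is finite-dimensional and idempotents split. So $\bar\varphi_t$ gives a finite decomposition by weights
$$
\bar P=\bigoplus_{\nu\in\QQ}\bar P^{(\nu)} .
$$
The relation $\bar\varphi_w\bar\varphi_t\bar\varphi_w^{-1}=\bar\varphi_t^{-1}$ implies
\begin{equation}\label{sym}
\bar P^{(\nu)}\cong\bar P^{(-\nu)} .
\end{equation}
If $P\not\cong0$, then $\bar P\not\cong0$, as one sees by applying Lemma~\ref{nak} to $\Hom_R(P,P)$ and to $\Hom_{R_0}(\bar P,\bar P)$. We write $P^+$ and $P^-$ for the nonzero summands of largest and smallest weight. They are supported at the origin, and $P^+\cong P^-$ by (\ref{sym}).

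\begin{lemma}\label{ktop}
The largest weight of $\overline{K(i)}$ is the sum $\rho$ of the weights of $z_1,\dots,z_\alpha$, and $K(i)^+\cong K_0(i-\alpha)[\alpha]$.
\end{lemma}

\begin{proof}
Each $\partial W/\partial z_j$ is a vector of nonzero weight, so it vanishes in $R_0$. Therefore $\bar K=K_0\otimes\Lambda(dz_1,\dots,dz_{2\alpha})$, with the differential of $K_0$. The summand of largest weight corresponds to $dz_1\wedge\cdots\wedge dz_\alpha$.
\end{proof}

The next proposition is the main step. It turns a vanishing of morphisms in one direction into a vanishing in the opposite direction.

\begin{proposition}\label{key}
Let $P$ and $Q$ be nonzero weakly equivariant objects. If $H_0(P,Q)=0$, then $H_{\alpha-N}(Q^+,P^+)=0$.
\end{proposition}

\begin{proof}
Put $C=\Hom_R(P,Q)$ and $C_j=C/(z_1,\dots,z_j)C$. Thus $C_0=C$ and $C_{2\alpha}=\Hom_{R_0}(\bar P,\bar Q)$. The operator
$$
\Phi(f)=\varphi^Q_t\circ f\circ\varphi^P_{t^{-1}}
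$$
on $C$ preserves degrees, commutes with the differential, and satisfies $\Phi(uf)=t(u)\Phi(f)$. It acts on each $C_j$. The spaces $H(C_j)$ are finite-dimensional by (\ref{les}). The operator $\Phi$ is invertible on them, since the same construction with $t^{-1}$ gives a homotopy inverse. So each $H(C_j)$ is graded both by residue and by weight.

Suppose that $H(C_{j-1})\ne0$, and let $\omega$ be its largest weight. Let $n$ be the weight of $z=z_j$, and consider the sequence (\ref{les}) for $C_{j-1}$ and $u=z$. Multiplication by $z$ adds $n$ to the weight. The map $\partial$ differentiates a lift and divides the result by $z$, so it subtracts $n$ from the weight and $1$ from the residue.

If $n>0$, then $z$ kills the part of weight $\omega$, while the left term of (\ref{les}) has weights at most $\omega$. Hence the largest weight of $H(C_j)$ is $\omega+n$, and $\partial$ identifies the parts of largest weight in $H(C_j)$ and $H(C_{j-1})$.

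If $n<0$, then the image of $z$ and the contribution of the right term of (\ref{les}) have weights at most $\omega+n<\omega$. Hence the largest weight of $H(C_j)$ is $\omega$, and restriction identifies the parts of largest weight.

The first case occurs $\alpha$ times. We conclude that, if $H(\bar P,\bar Q)\ne0$, then $H(P,Q)\ne0$ and
\begin{equation}\label{top}
H_{\alpha}(\bar P,\bar Q)^{\rm top}\cong H_0(P,Q)^{\rm top}.
\end{equation}
Here the superscript denotes the part whose weight is the largest one occurring in the whole space, all residues being taken together.

On the other hand, $H(\bar P,\bar Q)$ is the direct sum of the spaces $H(\bar P^{(\nu)},\bar Q^{(\nu')})$, and such a space has weight $\nu'-\nu$. So $H(P^-,Q^+)$ is either zero or the whole part of largest weight. In both cases (\ref{top}) and the hypothesis give
$$
H_\alpha(P^-,Q^+)=0 .
$$
Now replace $P^-$ by the isomorphic object $P^+$ and apply Lemma~\ref{dual} over $R_0$. We obtain $H_{-\alpha-N_0}(Q^+,P^+)=0$. Finally, $-\alpha-N_0=\alpha-N$.
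\end{proof}

\section{Indecomposability of Categories of Graded D-branes}

\subsection{The Main Theorem.}

\begin{theorem}\label{main}
In case {\rm(LG)} or {\rm(Orb)}, suppose that $\SL_2$ acts linearly on $R$, preserves $W$, and satisfies {\rm(\ref{weyl})}. Let $\alpha$ be the number of positive weights in the space of linear forms, counted with multiplicity. If $\alpha\equiv N\pmod d$, then $\D(W)$ is indecomposable.
\end{theorem}

\begin{proof}
If $N=2\alpha$, the congruence implies that $d$ divides $N$, and we replace the action by the trivial one. So we may assume that $N_0\ge1$.

Let $\D(W)=\langle\A,\B\rangle$ be a decomposition, and consider the triangles (\ref{tri}). By Propositions~\ref{rigid} and~\ref{key},
\begin{equation}\label{opp}
H_0(A_i^+,B_j^+)=0\qquad\text{whenever }A_i\not\cong0\text{ and }B_j\not\cong0 .
\end{equation}

Fix $i$. The maps $\bar\varphi_t$ form an automorphism of the restriction of (\ref{tri}). The projectors onto a given weight in its three terms are given by one polynomial in this automorphism. Hence the restricted triangle is a direct sum of triangles
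$$
\bar B_i^{(\nu)}\lto\overline{K(i)}^{(\nu)}\lto\bar A_i^{(\nu)}\lto\bar B_i^{(\nu)}[1],
$$
which are exact by \cite[Prop.~1.2.3]{Ne}. Let $\omega$ be the largest weight occurring in $\bar A_i\oplus\bar B_i$. For $\nu=\omega$ the last arrow vanishes. Indeed, either its source or its target is zero, or it is a morphism $A_i^+\to B_i^+[1]$ and (\ref{opp}) applies. Therefore
$$
\overline{K(i)}^{(\omega)}\cong\bar A_i^{(\omega)}\oplus\bar B_i^{(\omega)}\not\cong0 .
$$
For $\nu>\omega$ the middle term of the triangle vanishes. So $\omega=\rho$, and Lemma~\ref{ktop} gives
$$
K_0(i-\alpha)[\alpha]\cong\bar A_i^{(\rho)}\oplus\bar B_i^{(\rho)} .
$$
Since $\End(K_0)=\kk$, exactly one of the two summands is nonzero. We say that $i$ has type $\A$ or type $\B$ accordingly. The type depends only on $i$ modulo $d$. In the first case $A_i^+\cong K_0(i-\alpha)[\alpha]$, and in the second $B_i^+\cong K_0(i-\alpha)[\alpha]$.

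If $i$ had type $\A$ and $i-1$ had type $\B$, then (\ref{opp}) would give $H_{-1}(K_0,K_0)=0$, contrary to Lemma~\ref{kos}(ii). Going around $\ZZ/d$, we see that all $i$ have the same type.

Suppose that this type is $\A$ and that some $B_j$ is nonzero. Applying (\ref{opp}) for all $i$, we get $H(K_0,B_j^+)=0$ in every residue. This contradicts Lemma~\ref{kos}(i), since $B_j^+$ is nonzero and is supported at the origin. Hence all $B_j$ vanish, and all $K(j)$ lie in $\A$. It follows that $H(B,K)=0$ for every $B\in\B$. If the common type is $\B$, the same argument shows that all $A_j$ vanish and that $H(K,A)=0$ for every $A\in\A$.

By Lemma~\ref{kos}(i), one of the two components consists of objects whose supports miss the origin. In case (LG) this component is zero, and the proof is complete.

In case (Orb), decompose the generator $T=\bigoplus_{i=0}^{d-1}R(i)$ by a triangle $B\to T\to A\to B[1]$. We have $H_0(B,A)=0$, and multiplication by a variable changes the residue by $1$. Hence $H(B,A)$ vanishes after any variable is inverted. In other words, $B^\vee\otimes A$ is acyclic outside the origin, so the supports of the perfect complexes $A$ and $B$ can meet only at the origin. One of these supports misses the origin, and together they cover $\AA^N$. Since $\AA^N$ is connected, one of them is empty. Thus $T$ lies in $\A$ or in $\B$, and this component is the whole category.
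\end{proof}

\subsection{Cones and Quotient Singularities.}

\begin{corollary}\label{cones}
Let $N\ge d\ge3$, and let $r$ be the remainder of $N$ modulo $d$. Suppose that, in suitable coordinates, a nonzero form $W$ of degree $d$ is a polynomial in $N-2r$ of the variables and in the $2\times2$ minors of a $2\times r$ matrix formed by the other variables. Then $\gdt(W)$ is indecomposable. In particular, this holds if the hypersurface $W=0$ is a cone with a vertex of dimension at least $2r-1$.
\end{corollary}

\begin{proof}
Let $\SL_2$ act on the matrix by left multiplication and trivially on the other variables. This action preserves $W$, its highest weights are $0$ and $1$, and $\alpha=r$. So Theorem~\ref{main} applies.
\end{proof}

Note that $N\ge d+r>2r$. The corollary therefore applies to $W=x_1^d$ for every $N\ge d$. For $N<d$ its conclusion fails for this form, because $K$ and $K(1)$ are exceptional and are not translates of each other.

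\begin{theorem}\label{orb}
Let $d\ge2$ and let $\mu_d$ act on $\AA^N$ by scalars. The category $\db{[\AA^N/\mu_d]}$ is indecomposable if and only if $N\ge d$.
\end{theorem}

\begin{proof}
If $N\ge d$, apply Theorem~\ref{main} in case (Orb) to the action used in Corollary~\ref{cones}. If $N<d$, then $K$ is exceptional by Lemma~\ref{kos}(ii). The space $H_0(K,P)$ is finite-dimensional for every $P$, so there is a decomposition $\langle K^\perp,K\rangle$. It is nontrivial, since $R$ is not supported at the origin.
\end{proof}

\subsection{The Universal Hypersurface.}

Let $N>d\ge3$, and let $\Pi$ be the projective space of forms of degree $d$. The universal hypersurface $\Y\subset\Pi\times\PP^{N-1}$ is a projective bundle over $\PP^{N-1}$, so it is smooth. The projection $p:\Y\to\Pi$ is flat, and there is a semiorthogonal decomposition
$$
\db{\Y}=\bigl\langle p^*\db{\Pi}\otimes\O(d-N+1),\dots,p^*\db{\Pi},\ \K\bigr\rangle ,
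$$
where $\O(1)$ comes from $\PP^{N-1}$ and $\K$ is defined as the left orthogonal to the preceding terms. A decomposition is called {\sf $\Pi$-linear} if its components are stable under tensor products with objects of $p^*\db{\Pi}$.

We need two known results about a semiorthogonal decomposition of the derived category of a smooth projective variety. First, its components are preserved by the identity component of the automorphism group \cite{KO}. Second, if the decomposition is linear over the base of a flat morphism, then it induces a decomposition of the bounded derived category of each fiber, and derived restriction sends each component into the corresponding component on the fiber \cite[Th.~5.6]{K2}. The hypotheses of the latter theorem are admissibility of the components and finite cohomological amplitude of the projections. They hold automatically on a smooth projective variety; see \cite{BK,BV} and \cite[Prop.~2.5]{K1}.

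\begin{theorem}\label{univ}
For $N>d\ge3$, the category $\K$ has no nontrivial $\Pi$-linear decomposition.
\end{theorem}

\begin{proof}
Suppose that $\K=\langle\A,\B\rangle$ is a $\Pi$-linear decomposition with both components nonzero. Let $A$ be the projection to $\A$ of a classical generator of $\db{\Y}$. Then $A$ generates $\A$, so the closed set $Z=p(\operatorname{Supp}A)$ is the union of the images of the supports of all objects of $\A$. It is nonempty. It is invariant under $\operatorname{GL}_N$, because $\A$ is. The only closed orbit in $\Pi$ consists of the $d$-th powers of linear forms. Hence $Z$ contains the point $W=x_1^d$.

Let $Y$ be the fiber over this point. The derived restriction of $A$ to $Y$ is nonzero, so the induced component $\A_Y$ is nonzero. In the same way, $\B_Y\ne0$. We obtain a decomposition
$$
\db{Y}=\langle\O_Y(d-N+1),\dots,\O_Y,\A_Y,\B_Y\rangle .
$$
The decomposition (\ref{orlov}) holds for every nonzero form \cite[Th.~2.5 and~3.10]{Or}. It identifies $\langle\A_Y,\B_Y\rangle$ with $\gdt(x_1^d)$, which is indecomposable by Corollary~\ref{cones}. This is a contradiction.
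\end{proof}

\begin{remark}
The theorem includes the case $N=4$, $d=3$, in which the Kuznetsov component of every smooth fiber has a full exceptional collection. Thus indecomposability in the universal family does not by itself imply indecomposability of the smooth members. To pass from Theorem~\ref{main} to smooth hypersurfaces of higher dimension, one would need to know that a decomposition specializes to a symmetric member of the family. We have not proved this.
\end{remark}

\end{document}
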